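# A short proof of the slope conjecture for graph knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Motegi and Takata that every graph knot satisfies the slope conjecture. Earlier proofs locate the top-degree terms in the cabling formula, and carry extra hypotheses through the induction to prevent those terms from cancelling. We show that cancellation is harmless: with or without it, the resulting Jones slope is a boundary slope. One lemma on satellites then supplies the surfaces for both cables and connected sums.

## 1. Introduction

Let $J_K(n)\in\mathbb Z[t^{\pm1}]$ be the $n$-th colored Jones polynomial of a knot $K\subset S^3$, where $t^4$ is the usual Jones variable. We normalize so that the unknot has value
$$[n]=\frac{t^{2n}-t^{-2n}}{t^2-t^{-2}}.$$
The polynomial $J_K(n)$ is nonzero, since its value at $t=1$ is $n$. Write $\deg$ for the highest exponent of $t$, and put $d_K(n)=\deg J_K(n)$.

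The *Jones slopes* of $K$ are the cluster points of $d_K(n)/n^2$, together with those of the analogous sequence of lowest exponents. Dividing $J_K(n)$ by $[n]$, as in [MT], does not change them. Let $bs(K)$ be the set of boundary slopes of essential surfaces in the exterior $E(K)$. Garoufalidis' *slope conjecture* [G1] says that every Jones slope of $K$ lies in $bs(K)$.

A *graph knot* is a knot whose exterior is a graph manifold.

**Theorem** (Motegi–Takata [MT]). *Every graph knot satisfies the slope conjecture.*

### Previous proofs

Motegi and Takata start from Garoufalidis' computation for torus knots [G1] and apply the cabling results of Kalfagianni and Tran [KT]. Their induction carries a "Condition $\delta$", which includes an inequality on the linear term of $d_K(n)$. They construct surfaces in two different ways: by gluing along an annulus for connected sums, and by using the Seifert structure of the cable space for cables.

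Baker, Motegi and Takata [BMT, §1] later observed that the degree computation in [KT] cannot be iterated as it stands. It assumes a formula for $d_K(n)$ valid for all $n$, but produces one valid only for large $n$. They redo the computation with an additional "Sign Condition" on leading coefficients, and they also obtain the strong slope conjecture for graph knots. This is the most recent proof I know of. Both degree computations maximize the degree over all terms of the cabling sum, and must then exclude cancellation.

### What is new

1. **Cancellation need not be excluded** (Lemma 1). Increasing the color by two adds just two terms to the cabling sum, and comparing those two is enough. This removes the maximization, the inequality on the linear term and the Sign Condition. The induction starts at the unknot, so the torus knot computation is not needed either.
2. **One construction serves for cables and connected sums** (Lemma 2). It uses linking numbers and gluing along tori, and no Seifert fibrations.

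The proof of the Theorem occupies Sections 3–5. It uses no earlier result on Jones slopes and does not use $q$-holonomicity. Section 6, which is not needed for the Theorem, recovers the connected sum theorem of [MT] and the strong slope conjecture for graph knots.

Some of the ingredients are familiar. Recurrences obtained by telescoping the cabling formula are used in work on the AJ conjecture [RZ, T]. Lemma 2 extends the homological construction for cable spaces in [KS] and [KT, §2]. Its factor $w^2$ is the one in Gordon's computation for satellites [Go], and its cut-and-paste steps are standard.

## 2. Conventions and quoted facts

For coprime $p,q$ with $q\ge2$, the cable $K_{p,q}$ is the curve of slope $p/q$ on $\partial N(K)$. We quote three facts.

**(G)** Every graph knot is obtained from unknots by finitely many cablings and connected sums [Go, Corollary 4.2].

**(S)** The standard connected sum formula: $J_{K_1\# K_2}(n)=J_{K_1}(n)J_{K_2}(n)/[n]$.

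**(C)** The cabling formula of Morton and van der Veen [M, V], normalized as in [KT, (3.2)]. With the convention $J_K(-m)=-J_K(m)$,
$$J_{K_{p,q}}(n)=t^{pq(n^2-1)}\sum_{j\in\{1-n,\,3-n,\,\dots,\,n-1\}}t^{-pj(qj+2)}\,J_K(qj+1).$$

Taking the mirror image replaces $t$ by $t^{-1}$, negates boundary slopes and preserves the class of graph knots. So it suffices to treat the highest exponent $d_K(n)$.

Surfaces $F\subset M$ are compact and properly embedded. A *compressing disc* is a disc $D$ with $D\cap F=\partial D$ such that $\partial D$ bounds no disc in $F$. A *$\partial$-compressing disc* is a disc $D$ whose boundary consists of two arcs $D\cap F$ and $D\cap\partial M$, the first of which cuts no disc off $F$. As in [MT], we call $F$ *essential* if it is connected and orientable and has neither kind of disc.

A Seifert surface of minimal genus is essential, so $0\in bs(K)$ for every knot.

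If $L=K_{p,q}$ is nontrivial, then $pq\in bs(L)$, because the cabling annulus $\partial N(K)\cap E(L)$ is essential. We recall the reason. Its core has linking number $pq\neq0$ with $L$, so it has no compressing disc. A $\partial$-compressing disc would extend to a disc in $N(K)$ or $E(K)$ whose boundary crosses $L$ once. The first case forces $q=1$. The second forces $K$ to be trivial and $|p|=1$, so that $L$ is trivial.

## 3. The degree of a cable

Call a knot $K$ *good* if, for each parity, there are constants $s,x,c$ such that
$$d_K(n)=sn^2+2xn+c\quad\text{for all large $n$ of that parity},\qquad s\in\mathbb Z\cap bs(K).$$
For a good knot, every cluster point of $d_K(n)/n^2$ is a boundary slope. We shall show that graph knots are good.

**Lemma 1.** *Let $K$ be good, let $L=K_{p,q}$, and fix the parity of $n$. Let $s,x,c$ be the constants of $K$ for the parity of $qn+q+1$, and put*
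$$g(m)=sm^2+2xm+c-\tfrac pq(m^2-1),\qquad \varepsilon=\operatorname{sign}\bigl(s-\tfrac pq\bigr).$$
*Then one of the following holds for all large $n$ of the fixed parity:*

* **(a)** $d_L(n)=pq(n^2-1)+\text{constant}$;
* **(b)** $d_L(n)=pq(n^2-1)+g\bigl(qn-\varepsilon(q-1)\bigr)$.

*The coefficient of $n^2$ is $pq$ in case (a) and $q^2s$ in case (b).*

*Proof.* Put
$$P(n)=t^{-pq(n^2-1)}J_L(n),\qquad Q(m)=t^{-\frac pq(m^2-1)}J_K(m).$$
Formula (C) says that $P(n)=\sum_j Q(qj+1)$. Since $Q(-m)=-Q(m)$, it follows that
$$P(n+2)-P(n)=Q(qn+q+1)-Q(qn+q-1).\tag{1}$$
For large $n$, the two terms on the right have degrees $g(qn+q+1)$ and $g(qn+q-1)$. The leading coefficient $s-p/q$ of $g$ is nonzero, because $s$ is an integer and $p/q$ is not. So $g$ is eventually strictly monotone, and the two degrees differ. Let $e(n)$ denote the degree of the increment (1).

Suppose $\varepsilon=1$. Then eventually $e(n)=g(qn+q+1)$, which increases strictly to infinity. So for large $n$ the latest increment determines the degree:
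$$\deg P(n)=e(n-2)=g(qn-q+1).$$
This is (b).

Suppose $\varepsilon=-1$. Then, from some $n_0$ on, $e(n)=g(qn+q-1)$ and this sequence strictly decreases. If $\deg P(n)=e(n)$ for all $n\ge n_0$, we have (b). Otherwise $\deg P(n)\ne e(n)$ for some $n\ge n_0$, and for that $n$,
$$\deg P(n+2)=\max\{\deg P(n),e(n)\}\ge e(n).$$
All later increments have degree less than $e(n)$, so the degree of $P$ never changes again. This is (a). ∎

Case (b) with $\varepsilon=-1$ is the case of persistent cancellation. It does occur: the $(1,q)$-cable of the unknot is the unknot, whose Jones slope is $0$ rather than $q$. We never need to decide between (a) and (b).

## 4. Boundary slopes of satellites

**Lemma 2.** *Let $L$ be a knot. Let $E_1,\dots,E_k\subset\operatorname{int}E(L)$ be exteriors of nontrivial knots $K_1,\dots,K_k$, lying in pairwise disjoint balls of $S^3$. Suppose that $L$ has winding number $w_i\ne0$ in the solid torus $V_i=S^3\setminus\operatorname{int}E_i$. If $s_i\in bs(K_i)\cap\mathbb Q$ for each $i$, then*
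$$s_0:=\sum_{i=1}^k w_i^2s_i\in bs(L).$$

*Proof.* Put $T_0=\partial E(L)$, $T_i=\partial E_i$ and $Y=E(L)\setminus\bigcup_i\operatorname{int}E_i$. Let $\mu_i,\lambda_i\subset T_i$ be the preferred meridian and longitude of $L$ for $i=0$, and of $K_i$ for $i\geq1$.

*Step 1: a surface in $Y$ with the right slopes.* For $i\ge 1$, let $\mu_i'$ be $\mu_i$ pushed into the interior of $E_i$. Define $\varphi\colon H_1(Y)\to\mathbb Q$ by
$$\varphi(\gamma)=\operatorname{lk}(\gamma,L)-\sum_{i=1}^k s_iw_i\operatorname{lk}(\gamma,\mu_i').$$
For $i\ge1$, the curve $\mu_i$ bounds in $V_i$ and $\lambda_i$ bounds in $E_i$. Also $\operatorname{lk}(\lambda_i,\mu_i')=1$ and $\operatorname{lk}(L,\mu_i')=w_i$, while curves in disjoint balls have linking number zero. Hence
$$\varphi(\mu_0)=1,\quad\varphi(\lambda_0)=-s_0,\qquad\varphi(\mu_i)=w_i,\quad\varphi(\lambda_i)=-s_iw_i\quad(i\ge1).$$
So on every $T_i$, including $T_0$, the class $\varphi$ is nonzero and vanishes on the slope $s_i$.

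Represent a nonzero integral multiple of $\varphi$ by a smooth map $Y\to S^1$ that is linear on each $T_i$. Some component of a regular level set is then a connected oriented surface with the following property:

> It meets $T_0$, and its boundary curves on each $T_i$ (if any) have slope $s_i$ and are coherently oriented.

Among all connected oriented surfaces in $Y$ with this property, choose $S$ with the largest Euler characteristic. Then $S$ has no compressing disc, since compressing and keeping a component that meets $T_0$ would increase $\chi$.

Nor does $S$ have a $\partial$-compressing disc. Suppose $\Delta$ were one, and let $\beta=\Delta\cap\partial Y$. The arc $\beta$ meets $S$ from the same side at both ends. It lies in one of the annuli into which $\partial S$ cuts a torus $T_i$. By coherence, the two boundary circles of that annulus lie on opposite sides of $S$. So $\beta$ has both ends on one circle, and cuts a disc $\Delta'$ off the annulus. Then $\Delta\cup\Delta'$, pushed slightly off $\partial Y$, is a compressing disc for $S$, a contradiction. Thus $S$ is essential in $Y$.

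*Step 2: gluing.* Let $F_i\subset E_i$ be an essential surface of slope $s_i$. Take $N=\prod_i|\partial F_i|$ parallel copies of $S$ and $N\,|S\cap T_i|/|\partial F_i|$ parallel copies of $F_i$, where $|\cdot|$ counts components. After an isotopy, their boundaries match along $T=T_1\cup\dots\cup T_k$.

Let $F$ be a component of the union that meets $T_0$. If it is nonorientable, replace it by the frontier of its regular neighborhood. Now $F$ is connected and orientable, and has slope $s_0$. The tori $T$ cut it into *pieces*, each a parallel copy of $S$ or of some $F_i$.

*Step 3: $F$ is essential.* For $i\geq1$, the torus $T_i$ is incompressible in $E(L)$. It does not compress in $E_i$ because $K_i$ is nontrivial, and it does not compress in $V_i\setminus L$ because $w_i\ne0$.

Suppose $F$ has a compressing or $\partial$-compressing disc $D$. Choose $D$ transverse to $T$ so that $D\cap T$ has as few arcs as possible and, subject to that, as few circles as possible.

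There are no circles. Otherwise, one that is innermost in $D$ bounds a disc in $T$. That disc misses $F$, because the curves of $F\cap T$ are essential in $T$. Surgery of $D$ along an innermost circle in that disc would reduce the number of circles.

There are no arcs. Otherwise, some outermost arc cuts off a subdisc $\Delta\subset D$ that misses $T_0$. The arc $\Delta\cap F$ lies in a single piece. Since that piece is essential, the arc cuts a disc off it. Sliding $D\cap F$ across this disc within $F$, and carrying $D$ along, would reduce the number of arcs.

So $D$ misses $T$. It is therefore a compressing or $\partial$-compressing disc for a piece, a contradiction. ∎

## 5. Proof of the Theorem

The unknot is good, since $d(n)=2n-2$ and $0$ is a boundary slope. By (G), it remains to show that connected sums and cables of good knots are good. Fix the parity of $n$.

**Connected sums.** Let $L=K_1\#K_2$ with both summands good. We may assume that both are nontrivial. By (S),
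$$d_L(n)=d_{K_1}(n)+d_{K_2}(n)-2n+2.\tag{2}$$
This eventually has the required form, and the coefficient of $n^2$ is the integer $s_1+s_2$.

The decomposing sphere cuts $E(L)$ into copies of $E(K_1)$ and $E(K_2)$. Shrink them slightly, so that their boundaries are the two swallow-follow tori. They then lie in disjoint balls, with $w_1=w_2=1$. Lemma 2 gives $s_1+s_2\in bs(L)$.

**Cables.** Let $L=K_{p,q}$ with $K$ good. We may assume that $L$ is nontrivial. By Lemma 1, $d_L(n)$ eventually has the required form, and the coefficient of $n^2$ is one of the integers $pq$ and $q^2s$.

The first is the slope of the cabling annulus. If $K$ is nontrivial, the second lies in $bs(L)$ by Lemma 2 with $k=1$ and $w_1=q$. If $K$ is trivial, the second is $0$, which also lies in $bs(L)$.

Hence every graph knot is good. Applying this to a graph knot and to its mirror image proves the Theorem. ∎

## 6. Two by-products

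The other theorem of [MT] follows from Lemma 2.

**Corollary 3** ([MT]). *If two knots $K_1$ and $K_2$ satisfy the slope conjecture, then so does $K_1\#K_2$.*

*Proof.* We may assume that both knots are nontrivial. For any knot, $d_K(n)$ is eventually a quadratic quasi-polynomial [GL, G2], so $d_K(n)/n^2$ is bounded. By (2) and passage to a subsequence, every cluster point for $K_1\#K_2$ is a sum $s_1+s_2$ of cluster points for $K_1$ and $K_2$. By hypothesis $s_i\in bs(K_i)$, so Lemma 2 applies as in Section 5. The lowest exponents are handled by taking mirror images. ∎

The surfaces we have built also have the Euler characteristic predicted by the strong slope conjecture of [KT]. In our normalization, the statement is as follows.

**Corollary 4** ([BMT]). *Let $L$ be a graph knot, with $d_L(n)=s_0n^2+2x_0n+c_0$ for all large $n$ of one parity. Then $E(L)$ contains an essential surface $F$ of slope $s_0$ with $\chi(F)=x_0|\partial F|$.*

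*Proof.* Follow the induction of Section 5. For the unknot, $x_0=1$ and $F$ is a disc. In case (a) of Lemma 1, $x_0=0$ and $F$ is the cabling annulus. In the remaining cases, (2) and Lemma 1(b) give
$$x_0=x_1+x_2-1\quad\text{(sum)},\qquad x_0=qx-(q-1)|qs-p|\quad\text{(cable)}.\tag{3}$$
For a cable of the unknot, this is $q-(q-1)|p|$, the Euler characteristic of a minimal genus Seifert surface of the torus knot.

Otherwise, build $F$ by Lemma 2 from the surfaces given by the induction. The manifold $Y$ is now Seifert fibered, so the essential surface $S$ is isotopic to a vertical or a horizontal surface [H, §1.2]. It is horizontal, since its slope on $T_0$ is not the fiber slope. Suppose it meets a regular fiber $h$ times.

For a sum, $Y$ is the product of a pair of pants with a circle, and the fibers are meridians. So $\chi(S)=-h$, and $S$ has $h$ boundary curves on each torus.

For a cable, the base is an annulus with one cone point of order $q$. The fiber has slope $pq$ on $T_0$ and $p/q$ on $T_1$. So $\chi(S)=-h(q-1)/q$. The surface $S$ has $h/(q|qs-p|)$ boundary curves on $T_0$, and $q$ times as many on $T_1$.

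In both cases, adding the Euler characteristics of the pieces shows that $\chi(F)/|\partial F|$ is given by (3). ∎
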